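\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cstar}{\ensuremath{\text{C}^{*}}-}
\newcommand{\CK}[2]{S_{#1}^{\vphantom{*}} S_{#2}^*}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sD}{\mathcal D}
\newcommand{\sG}{\mathcal G}

\begin{document}

\title[Bimodules in Graph \cstar algebras]{A Short Proof of the Spectral
Theorem for Bimodules in Graph \cstar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the spectral theorem of Hopenwasser,
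Peters and Power for bimodules over the diagonal of a graph
\cstar algebra. One explicit sequence of contractions replaces the
spectral theorem for AF algebras, the Muhly-Solel theorem and the
amenability of the path groupoid. We also prove the version of the
theorem in which the gauge group is replaced by the automorphism group
of a continuous real cocycle, and determine exactly the cocycles for
which it holds.
\end{abstract}
\maketitle

\section{Introduction} \label{s:intro}

A space of matrices which is a bimodule over the diagonal matrices is
specified by the positions at which its members may be non-zero.
Spectral theorems for bimodules carry this fact over to \cstar algebras
with groupoid coordinates. Muhly and Solel~\cite{MS} proved such a
theorem for amenable, principal, $r$-discrete groupoids. The groupoid of
a graph with a loop is not principal, and some bimodules are then not
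determined by their spectra. Hopenwasser, Peters and
Power~\cite[Theorem~6.3]{HPP}, following work on Cuntz algebras
in~\cite{HP}, identified the ones that are: they are the gauge invariant
bimodules or, equivalently, those generated by Cuntz-Krieger partial
isometries. This paper gives a short proof of their theorem, with the
same hypotheses.

A proof has to do two things. It must cut an element of a bimodule down
to a basic open set without leaving the bimodule, and it must recover an
element, in the \cstar norm, from such pieces. In~\cite{HPP} the
Fourier components of a bimodule are moved into the core AF algebra,
where the spectral theorem for AF algebras is applied; infinite graphs
need a further reduction. The shortest earlier proof known to us is due
to Hopenwasser~\cite{H}. It covers higher rank graphs, and applies the
Muhly-Solel theorem after a similar transfer. Both papers rely on the
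amenability of the groupoid, and both take as known that an element
supported in an open set is a norm limit of compactly supported
elements of the same kind. Later work on \'etale groupoids obtains this
approximation from amenability or a related property, by means of
completely positive or completely bounded multipliers;
see~\cite{BEFPR,AAK,LQH}. In particular, Liu, Qiang and
Hou~\cite{LQH} extend the theorem to a class of graded groupoids.

Here one lemma does both things. We show that restriction to certain
finite unions of basic sets, which we call blocks, is a limit of
diagonal compressions of a Fourier coefficient. Restriction to a block
therefore preserves gauge invariant bimodules, which settles the first
point, and is contractive, which settles the second. Apart from the
groupoid model, which is needed to state the theorem, we use only
Fej\'er's theorem, the Stone-Weierstrass theorem and the description of
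the closed ideals in $C(X)$. No earlier spectral theorem is quoted,
amenability and the core play no part, and finite and infinite graphs
are treated together.

Diagonal compressions are an old tool. Ours are modelled on those used
to show that bimodules in AF algebras are inductive
(see~\cite{Power}), and compressions along a single partial
homeomorphism appear in~\cite[Section~8]{HPP}. For
$\text{C}^*$-diagonals, the fact that restriction to a bisection
preserves bimodules is in Donsig and Pitts~\cite{DP}. The commutative
argument which we use on each basic set has close relatives
in~\cite{Komura} and~\cite[Section~3]{LQH}. What we add is the use of a
whole block, of any degree, at once. This makes both the transfer to the
core and a separate approximation theorem unnecessary.

Sections~\ref{s:prelim} and~\ref{s:grpoid} fix notation and recall
standard facts. The proof is in section~\ref{s:stb1}.
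Section~\ref{s:stb2}, which is not needed for the main theorem, treats
the extension to cocycles in~\cite[Theorem~8.3]{HPP} and removes its
hypothesis that the cocycle be locally constant.

\section{Preliminaries} \label{s:prelim}

We follow the conventions of~\cite{HPP}. Throughout, $G=(V,E,r,s)$ is a
directed graph which is \emph{range finite} and has \emph{no sources}:
each set $r^{-1}(v)$ is finite and non-empty. A path is a sequence
$\alpha_1\alpha_2\dots$ of edges with $s(\alpha_i)=r(\alpha_{i+1})$.
Greek letters $\alpha,\beta,\lambda,\mu,\nu$ denote finite paths,
$|\alpha|$ is the length of $\alpha$, and vertices count as paths of
length $0$.

Let $\sA=C^*(G)$, let $S_\alpha$ be the partial isometry which
corresponds to $\alpha$, and let $R_\alpha=\CK{\alpha}{\alpha}$. We set
$R_{\alpha\mu}=0$ if $s(\alpha)\ne r(\mu)$. Distinct paths of equal
length give orthogonal projections $R_\alpha$, and all of the $R_\alpha$
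together generate an abelian \cstar algebra $\sD$. A \emph{bimodule}
always means a norm closed subspace $\sB\subseteq\sA$ with
$\sD\sB\subseteq\sB$ and $\sB\sD\subseteq\sB$.

The \emph{Cuntz-Krieger partial isometries} are the elements
$\CK{\alpha}{\beta}$ with $s(\alpha)=s(\beta)$; we call
$|\alpha|-|\beta|$ the \emph{degree}. They span a dense subspace of
$\sA$. For each $n$, the Cuntz-Krieger relations give the finite sum
\begin{equation} \label{e:refine}
\CK{\alpha}{\beta}=\sum_{|\mu|=n,\ r(\mu)=s(\alpha)}
\CK{\alpha\mu}{\beta\mu}.
\end{equation}

For $z\in\bbT$, the gauge automorphism $\gamma_z$ multiplies each
Cuntz-Krieger partial isometry of degree $m$ by $z^m$. So the
contraction
\[
\Phi_m(a)=\int_{\bbT}z^{-m}\gamma_z(a)\,dz
\]
($dz$ is normalized Haar measure) fixes those of degree $m$ and
annihilates the others. It maps each gauge invariant bimodule into
itself. By Fej\'er's theorem for the continuous function
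$z\mapsto\gamma_z(a)$, every $a\in\sA$ lies in the closed span of
$\{\Phi_m(a)\mid m\in\bbZ\}$.

Finally, if each of $\{p_i\}$ and $\{q_i\}$ is a finite orthogonal
family of projections, then
\begin{equation} \label{e:compress}
\Bigl\|\sum_i p_iaq_i\Bigr\|\le\|a\|,
\end{equation}
since in a faithful representation
$\|\sum p_iaq_i\xi\|^2=\sum\|p_iaq_i\xi\|^2\le\|a\|^2\|\xi\|^2$.

\section{The Groupoid Model} \label{s:grpoid}

Let $P$ be the space of infinite paths and $Z(\alpha)$ the compact open
set of those of the form $\alpha w$. The path groupoid $\sG$ is the
union of the \emph{basic sets}
\[
Z(\alpha,\beta)=\{(\alpha w,|\alpha|-|\beta|,\beta w)\mid
w\in P,\ r(w)=s(\alpha)\},\qquad s(\alpha)=s(\beta),
\]
with product $(x,k,y)(y,l,w)=(x,k+l,w)$. The basic sets are compact and
form a basis for a Hausdorff topology; any two are nested or disjoint.
We identify $x\in P$ with $(x,0,x)$.

Kumjian, Pask, Raeburn and Renault~\cite[Proposition~4.1 and
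Theorem~4.2]{KPRR} identify $\sA$ with $C^*(\sG)$, the completion of the
convolution algebra $C_c(\sG)$, in such a way that
$\CK{\alpha}{\beta}=\chi_{Z(\alpha,\beta)}$ and $\sD=C_0(P)$. The
\cstar norm dominates the supremum
norm~\cite[Proposition~II.4.1]{Renault}, so each $a\in\sA$ gives a
continuous function $g\mapsto a(g)$ on $\sG$. For $d,d'\in\sD$ we have
\begin{equation} \label{e:values}
\begin{aligned}
(dad')(x,k,y)&=d(x)\,a(x,k,y)\,d'(y),\\
\gamma_z(a)(x,k,y)&=z^k a(x,k,y).
\end{aligned}
\end{equation}

Let $Z=Z(\alpha,\beta)$, and regard $C(Z)$ as a subspace of $C_c(\sG)$.
Given $f\in C(Z)$, define $d_f\in\sD$ by
$d_f(\alpha w)=f(\alpha w,|\alpha|-|\beta|,\beta w)$, with $d_f=0$ off
$Z(\alpha)$. On $C(Z)$, left multiplication by $d_f$ is pointwise
multiplication by $f$. In particular $f=d_f\CK{\alpha}{\beta}$, so
$\|f\|=\|f\|_\infty$. It follows that \emph{for any bimodule $\sB$, the
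space $\sB\cap C(Z)$ is a closed ideal of $C(Z)$} with its pointwise
product and supremum norm.

If $K$ is a finite disjoint union of basic sets and $a\in\sA$, we write
$a|_K$ for the element of $C_c(\sG)$ which agrees with $a$ on $K$ and
vanishes elsewhere. The map $a\mapsto a|_K$ is bounded on $\sA$, since
restriction to each basic set is contractive.

\section{The Spectral Theorem for Bimodules -- Part I} \label{s:stb1}

\begin{definition}
The \emph{spectrum} $\sigma(\sB)$ of a bimodule $\sB$ is the open set of
points of $\sG$ at which some element of $\sB$ is non-zero. If
$U\subseteq\sG$ is open, $A(U)$ is the bimodule of all $a\in\sA$ which
vanish off $U$.
\end{definition}

\begin{definition}
Let $I$ be a finite set of paths of length $p$ and $J$ a finite set of
paths of length $q$. The disjoint union
\[
K=\bigcup\{Z(\alpha,\beta)\mid \alpha\in I,\ \beta\in J,\
s(\alpha)=s(\beta)\}
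\]
is a \emph{block} of degree $p-q$. In particular, each basic set is a
block.
\end{definition}

\begin{lemma} \label{l:block}
Let $K$ be a block and let $a\in\sA$. Then $\|a|_K\|\le\|a\|$, and
$a|_K$ belongs to every gauge invariant bimodule which contains $a$.
\end{lemma}

\begin{proof}
With $I,J,p,q$ as above and $m=p-q$, let
\[
\Psi_n(a)=\sum_{|\mu|=n}\Bigl(\sum_{\alpha\in I}R_{\alpha\mu}\Bigr)\,
\Phi_m(a)\,\Bigl(\sum_{\beta\in J}R_{\beta\mu}\Bigr).
\]
Only finitely many terms are non-zero, as $G$ is range finite. So
$\Psi_n$ preserves gauge invariant bimodules, and it is contractive
by~\eqref{e:compress}. Both assertions will follow if
$\Psi_n(a)\to a|_K$. Since the maps involved are uniformly bounded, it
is enough to check this when $a$ is a Cuntz-Krieger partial isometry.

If the degree of $a$ is not $m$, then $\Psi_n(a)=0=a|_K$. If it is $m$,
then for every large $n$ equation~\eqref{e:refine} writes $a$ as a sum
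of terms $u=\CK{\lambda}{\nu}$ with $|\lambda|=p+n$ and $|\nu|=q+n$.
When $(\lambda,\nu)=(\alpha\mu,\beta\mu)$ for some $\alpha\in I$,
$\beta\in J$ and $\mu$, we have $\Psi_n(u)=u$ and
$Z(\lambda,\nu)\subseteq K$. Otherwise $\Psi_n(u)=0$, and
$Z(\lambda,\nu)$ misses $K$, which is the union of the sets
$Z(\alpha\mu,\beta\mu)$ with $|\mu|=n$. In both cases
$\Psi_n(u)=u|_K$. Hence $\Psi_n(a)=a|_K$ for all large $n$.
\end{proof}

\begin{theorem}[Spectral Theorem for Bimodules] \label{t:stb}
Suppose that $G$ is range finite and has no sources. For a bimodule
$\sB\subseteq\sA$, these conditions are equivalent\/{\rm :}
\begin{enumerate}
\item $\sB=A(\sigma(\sB))$.
\item The Cuntz-Krieger partial isometries in $\sB$ generate $\sB$.
\item $\gamma_z(\sB)\subseteq\sB$ for every $z\in\bbT$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) implies (3) by~\eqref{e:values}. So does condition (2),
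because $\gamma_z$ fixes $\sD$ and multiplies each Cuntz-Krieger partial
isometry by a scalar.

Assume (3). By Lemma~\ref{l:block},
\begin{equation} \label{e:local}
b|_Z\in\sB\quad\text{for every $b\in\sB$ and every basic set $Z$.}
\end{equation}
This is the only use we make of (3). Let $\sB_0$ be the closed span of
the Cuntz-Krieger partial isometries in $\sB$. Since
$\sB_0\subseteq\sB\subseteq A(\sigma(\sB))$, both (1) and (2) will follow
if we show that each $a\in A(\sigma(\sB))$ lies in $\sB_0$.

Let $Z$ be a basic set and let $U=Z\cap\sigma(\sB)$. By~\eqref{e:local},
the common zero set of the closed ideal $\sB\cap C(Z)$ of $C(Z)$ is
$Z\setminus U$, so this ideal is $C_0(U)$. By the Stone-Weierstrass
theorem, it is the closed span of the characteristic functions of the
basic sets contained in $U$. These are Cuntz-Krieger partial isometries
in $\sB$, and so $a|_Z\in C_0(U)\subseteq\sB_0$. Adding, we get
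$a|_K\in\sB_0$ for every block $K$.

Now let $m\in\bbZ$ and $\epsilon>0$. Choose a linear combination $f$ of
Cuntz-Krieger partial isometries with $\|a-f\|<\epsilon$.
By~\eqref{e:refine}, we may suppose that its terms $\CK{\alpha}{\beta}$
of degree $m$ all have the same value of $|\alpha|$. These terms are
then supported in one block $K$ of degree $m$, so that
$f|_K=\Phi_m(f)$. The inequality in Lemma~\ref{l:block} gives
\[
\|\Phi_m(a)-a|_K\|\le\|\Phi_m(a-f)\|+\|(f-a)|_K\|<2\epsilon.
\]
Thus $\Phi_m(a)\in\sB_0$ for every $m$, and $a\in\sB_0$ by Fej\'er's
theorem.
\end{proof}

\begin{remark}
Three facts on which the proofs in~\cite{HPP} and~\cite{H} depend are
now special cases. With $\sB=0$, the theorem says that an element of
$\sA$ is determined by its values on $\sG$; this is what amenability
supplies in those papers. With $\sB=A(U)$, it says that $C_c(U)$ is
dense in $A(U)$. For bimodules inside the core, on which every
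$\gamma_z$ is the identity, it is the spectral theorem for that AF
algebra.
\end{remark}

\section{The Spectral Theorem for Bimodules -- Part II} \label{s:stb2}

Let $c\colon\sG\to\bbR$ be a \emph{cocycle}, that is, a continuous
function with $c(gh)=c(g)+c(h)$ whenever $gh$ is defined. The formula
$\eta_t(f)(g)=e^{itc(g)}f(g)$ on $C_c(\sG)$ extends to a pointwise norm
continuous group $\eta$ of automorphisms of
$\sA$~\cite[Section~II.5]{Renault}. It is shown
in~\cite[Theorem~8.3]{HPP} that $\eta$ can take the place of the gauge
group if $c$ is locally constant and the fixed point algebra of $\eta$
lies in the core. For locally constant $c$, the second assumption says
that $c(x,k,y)\ne0$ whenever $k\ne0$. We need this only when $x=y$, and
we do not need local constancy.

\begin{theorem} \label{t:cocycle}
For a cocycle $c$ on $\sG$, these conditions are equivalent\/{\rm :}
\begin{enumerate}
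\item $c(x,k,x)\ne0$ whenever $(x,k,x)\in\sG$ and $k\ne0$.
\item The $\eta$-invariant bimodules are exactly those with
$\sB=A(\sigma(\sB))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Every $A(U)$ is clearly $\eta$-invariant. Conversely, let
$\sB$ be an $\eta$-invariant bimodule. By the proof of
Theorem~\ref{t:stb}, we need only verify~\eqref{e:local}. Fix
$Z=Z(\alpha,\beta)$ and put $m=|\alpha|-|\beta|$. Let $d_t\in\sD$ be the
element $d_f$ of section~\ref{s:grpoid} for $f=e^{-itc}|_Z$. For
$n\ge1$, the map
\[
\Theta_n(a)=\frac1n\int_0^n\sum_{|\mu|=n}
R_{\alpha\mu}\,d_t\,\eta_t(a)\,R_{\beta\mu}\,dt
\]
is contractive and preserves $\sB$. It suffices to show that
$\Theta_n(a)\to a|_Z$, and as before we may take $a=\chi_Y$ with $Y$ a
basic set.

Let $U_n$ be the set of $(x,k,y)\in\sG$ such that $x\in Z(\alpha\mu)$
and $y\in Z(\beta\mu)$ for some $\mu$ of length $n$. These sets are
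clopen and decreasing. Define a continuous function $\delta$ on $U_0$ by
\[
\delta(\alpha w,k,y)=c(\alpha w,k,y)-c(\alpha w,m,\beta w).
\]
Then $\Theta_n(\chi_Y)=h_n|_Y\in C(Y)$, where
$h_n=\frac1n\int_0^ne^{it\delta}\,dt$ on $U_n$ and $h_n=0$ elsewhere. On
$Z$ we have $h_n=1$. A point of $\bigcap U_n$ outside $Z$ has the form
$(\alpha w,k,\beta w)$ with $k\ne m$, and there
$\delta=c(\alpha w,k-m,\alpha w)\ne0$. On a neighborhood of such a point
$|\delta|\ge\epsilon$ for some $\epsilon>0$, and so
$|h_n|\le2/(n\epsilon)$. Every remaining point has a neighborhood on
which $h_n=0$ for all large $n$. Hence $h_n\to\chi_Z$ locally uniformly,
and therefore uniformly on $Y$. Since the two norms agree on $C(Y)$, we
get $\Theta_n(\chi_Y)\to\chi_Y|_Z$, as required.

Now suppose that $c(x,k,x)=0$ for some $k\ne0$. We use the obstruction
found in~\cite[Proposition~6.2]{HPP}, in the form given
in~\cite[Section~3]{LQH}. The space
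\[
\sB=\{a\in\sA\mid a(x,k,x)=a(x,0,x)\}
\]
is an $\eta$-invariant bimodule. If $Y$ and $Y'$ are disjoint basic
neighborhoods of $(x,k,x)$ and $(x,0,x)$, then
$\chi_Y+\chi_{Y'}\in\sB$. So $\chi_Y$ lies in $A(\sigma(\sB))$ but not
in $\sB$, and (2) fails.
\end{proof}

\end{document}
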